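\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gl}{\lambda}
\newcommand{\go}{\omega}
\newcommand{\gO}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\mis}{\mathrm{mis}}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title[Maximal independent sets in the Hamming cube]{Maximal independent sets in the Hamming cube: expansions, weights and sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With $N=2^n$, Kahn and Park showed that the Hamming cube $Q_n$ has $(1+o(1))2n2^{N/4}$ maximal independent sets. We expand this number to all orders, starting with
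\[2n2^{N/4}\left(1+2(n-1)(n-2)/N+O(n^4/N^2)\right).\]
More generally, we find the asymptotics of the weighted count $\sum_I\gl^{|I|}$ for all $\gl$ above a constant $\gl_*\in(0.6,0.94)$, and show that below $\gl_*$ the formula fails by a factor exponential in $N$. We also show that the number of maximal independent sets of size $N/4+k$ obeys a Poisson law up to a sharp threshold in $k$, and determine the logarithmic upper tail throughout its range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems and definitions}

Write $\mis(G)$ for the number of maximal independent sets (MIS's) of a graph $G$, let $Q_n$ be the Hamming cube, and put $N=2^n$. Our starting point is the theorem of Kahn and Park \cite{KP}, conjectured in \cite{IK}, that
\begin{equation}\label{KP}
\mis(Q_n)\sim 2n2^{N/4}.
\end{equation}
The relative error obtained in \cite{KP} is $2^{-\go(n/\log n)}$. We first identify the true error, along with all later terms.

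\begin{thm}\label{Tcount}
There are polynomials $p_j$ of degree at most $2j$, with $p_1(n)=2(n-1)(n-2)$, such that for each fixed $k$,
\[
\mis(Q_n)=2n2^{N/4}\Big(1+\sum_{j=1}^kp_j(n)N^{-j}+O\big((n^2/N)^{k+1}\big)\Big).
\]
\end{thm}

This is the case $\gl=1$ of our main result. Let $\cI(G)$ be the set of MIS's of $G$, and set
\[
Z(G,\gl)=\sum_{I\in\cI(G)}\gl^{|I|},\qquad Z_n(\gl)=Z(Q_n,\gl).
\]

\begin{thm}\label{Tmain}
There is a constant $\gl_*$, with $3/5<\gl_*\le(2+\sqrt3)/4$, for which the following hold.
\begin{enumerate}
\item[(a)] For each fixed $\gl_1\in(\gl_*,2)$, uniformly in $\gl$,
\[
Z_n(\gl)\sim\begin{cases}
2ne^{\gl-1}(2\gl)^{N/4}&\text{if }\gl_1\le\gl\le2,\\
2ne\,(2\gl)^{N/4}+2\exp[(2/\gl)^{n-1}]\,\gl^{N/2}&\text{if }\gl\ge2.
\end{cases}
\]
\item[(b)] There are $p_j\in\mathbb Q[n,\gl,\gl^{-1}]$, of degree at most $2j$ in $n$, such that for fixed $\gl\in(\gl_*,2)$ and $k$,
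\[
Z_n(\gl)=2ne^{\gl-1}(2\gl)^{N/4}\Big(1+\sum_{j=1}^kp_j(n,\gl)N^{-j}+O\big((n^2/N)^{k+1}\big)\Big).
\]
The first is $p_1=2(n-1)(n-2)+n(n-3)(\gl-1)^2$.
\item[(c)] For each fixed $\gl\in(0,\gl_*)$ we have $Z_n(\gl)\ge2^{\gO(N)}(2\gl)^{N/4}$.
\end{enumerate}
\end{thm}

The constant $\gl_*$ comes from a formula valid for every $\gl$. Throughout, $\log=\log_2$, and a set of vertices is identified with the subgraph it induces. Call $F\sub V(Q_m)$ \emph{flat} if there is a coordinate direction in which $F$ has no edges, and let
\[
\Phi(\gl)=\sup\{2^{-m}\log Z(F,\gl):m\ge1,\ F\sub V(Q_m)\text{ flat}\}.
\]

\begin{thm}\label{Tfree}
For each fixed $\gl>0$, $N^{-1}\log Z_n(\gl)\to\Phi(\gl)$.
\end{thm}

\noindent
We define $\gl_*$ to be the least $\gl$ with $\Phi(\gl)=\frac14\log(2\gl)$ (see Section~\ref{Sbranch}). We have not determined its numerical value, and for $\gl\le\gl_*$ we obtain only the logarithmic asymptotics of Theorem~\ref{Tfree}.

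Our last theorem refines \eqref{KP} according to size. With $H$ the binary entropy function, define $\rho(H(p))=(1-p)/p$ for $p\in(0,1/2]$, and $\rho(t)=1$ for $t>1$. Set
\[\ell=\sqrt{(n\log n)/2}.\]

\begin{thm}\label{Tsize}
{\rm(a)} For fixed $\eps>0$ and $0\le k\le2^{(1-\eps)\ell}$, the number of MIS's of $Q_n$ of size $N/4+k$ is
\[
\big(1+O((k+1)^3n^2/N)\big)\,\frac{2n2^{N/4}}{e\,k!}.
\]
{\rm(b)} If $k\to\infty$ and $k\le N/4$, then the proportion of MIS's of $Q_n$ having size at least $N/4+k$ is
\[
\exp_2\big[-(1+o(1))\,k\min\{\log k,\ \rho(n^{-1}\log k)\}\big].
\]
\end{thm}

\noindent
The two terms in the minimum cross at $\log k\sim\ell$, so the range in (a) cannot be extended to $2^{(1+\eps)\ell}$.

For ordinary independent sets in $Q_n$ the corresponding story begins with the asymptotics of Korshunov and Sapozhenko \cite{KS}. Weights were added by Galvin \cite{Gal}, expansions by Jenssen and Perkins \cite{JP}, whose use of the cluster expansion we follow, and asymptotics for given sizes by Jenssen, Perkins and Potukuchi \cite{JPP}. For MIS's, the closest work after \cite{KP} is its analogue for the middle two layers, due to Balogh, Chen and Garcia \cite{BCG}. The two-vertex defects responsible for our $p_1(n)$ appear there, and earlier in Balogh, Treglown and Wagner \cite{BTW}. Weighted MIS's on fixed lattices, for large and small $\gl$, are studied in \cite{WBK,BHW}.

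The two terms in Theorem~\ref{Tmain}(a) have simple sources. The cube has $2n$ induced matchings with $N/4$ edges. If we pick a random end of each edge in one of these, then the number of vertices left undominated is roughly Poisson with mean 1, and adding these vertices gives the factor $e^{\gl-1}$. The competing term comes from the two parity classes. The ratio of the second term to the first tends to $e^c$ when $\gl=2+8(\ln n+c)/N$, so the transition between them has width of order $1/N$.

As in \cite{KP}, the real task is to show that nothing else contributes, and we keep the three-step plan of that paper. Step 1 finds, for most $I$, a large subgraph of degree at most one on which $I$ is maximal. Step 2 says that such a subgraph is near one of the $2n+2$ examples above. Step 3 bounds the deviation of $I$ from that example.

\mn\emph{Definitions.}
Let $V=V(Q_n)=\{0,1\}^n$ and $\cI=\cI(Q_n)$. A set of vertices is \emph{thin} if it induces a graph of maximum degree at most 1. The \emph{ground states} are the $2n+2$ thin sets
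\[
J^*=\Big\{x\in V:\sum_{j\ne i}x_j\equiv\sigma\pmod 2\Big\}\qquad(0\le i\le n,\ \sigma\in\{0,1\}).
\]
Each has $N/2$ vertices. For $i=0$ they are the parity classes. For $i\neq0$ they induce matchings in direction $i$, and are called \emph{canonical}. Thus $Z(J^*,\gl)$ is $\gl^{N/2}$ or $(2\gl)^{N/4}$, and the larger of these is $w^{N/2}$, where
\[w=w(\gl)=\max\{\gl,\sqrt{2\gl}\}.\]

A \emph{core} of $I\in\cI(X)$ is a thin $J\sub X$ with no edges between $J$ and $I\sm J$. We write $c_X(I)$ for the largest size of a core. (This modifies the induced matching attached to $I$ in \cite{KP,KPs} by allowing isolated vertices.) We always assume that $n$ is large.

The three steps are as follows.

\begin{lem}\label{L1}
For each fixed $\gl\in(\gl_*,1]\cup\{2\}$ there is a $\kappa>0$ such that, if $W\sub V$ contains a ground state $J^*$ and $s\ge\max\{n,|W\sm J^*|\}$, then
\[
\sum_{I\in\cI(W)}\gl^{|I|}2^{\kappa(N/2-c_W(I))}\le w^{N/2}2^{O(sn^{-0.8})}.
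\]
\end{lem}

\begin{lem}\label{L2}
Let $J\sub V$ be thin and $\delta=N/2-|J|$.
\begin{enumerate}
\item[(a)] If $\delta\le Nn^{-0.7}$, then $|J\Delta J^*|=o(N)$ for some ground state $J^*$.
\item[(b)] If $J^*$ is a ground state with $|J\sm J^*|\le N/20$, then $\delta\ge n^{-0.6}|J\Delta J^*|$.
\end{enumerate}
\end{lem}

\begin{lem}\label{L3}
Fix $\gl_1>\gl_*$. For all $\gl\ge\gl_1$ and $n^2\le L\le N$,
\[
\sum\{\gl^{|I|}:I\in\cI,\ |I\sm J^*|>L\text{ for every ground state }J^*\}\le2^{-L/n}w^{N/2}.
\]
\end{lem}

Two points distinguish the argument from that of \cite{KP}. First, Lemmas~\ref{L1} and~\ref{L2}(b) operate at the scale of the deviation from $J^*$, however small this is compared to $N$. Step 3 can therefore reuse them, and needs only a crude approximation to the deviation in place of Sapozhenko's container lemma \cite{Sap87}. Second, we reach the unknown $\gl_*$ by interpolation. Its definition gives a bound at $\gl_*$ with no gain, branching gives a bound with a gain at $\gl=1$, and H\"older's inequality retains part of that gain in between. We do not assume \eqref{KP}.

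\mn\emph{Outline.}
Section~\ref{Stools} gathers tools and Section~\ref{Salg} analyzes an algorithm. Sections~\ref{S1}--\ref{S3} carry out the three steps, with Theorem~\ref{Tfree} proved along the way. Theorems~\ref{Tcount} and~\ref{Tmain} are deduced in Section~\ref{Sexp}, and Theorem~\ref{Tsize} in Section~\ref{Ssize}.

We end the introduction by checking that different ground states account for essentially different MIS's.

\begin{prop}\label{Poverlap}
At most $(N+1)^L$ sets $I\in\cI$ satisfy $|I\sm J^*|\le L$ for a given parity class $J^*$. At most $(N+1)^{2L}$ satisfy it for each of two given distinct ground states, and these have size at most $N/4+2L$.
\end{prop}

\begin{proof}
If $U$ is independent, then $I\in\cI$ is determined by $I\sm U$. Apply this with $U$ the parity class, or with $U$ the intersection of the two ground states, which is independent and has at most $N/4$ vertices.
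\end{proof}

\section{Tools}\label{Stools}

\subsection{Further definitions}

We write $N(A)$ for the set of vertices with a neighbor in $A$, and $N[A]=A\cup N(A)$. A set is \emph{$k$-linked} if it is connected when vertices at distance at most $k$ are joined, and its \emph{$k$-components} are its maximal $k$-linked subsets. By the usual tree count (see \cite[Section 2.4]{KP}),
\begin{equation}\label{linked}
\text{each vertex lies in at most $(en^k)^j$ $k$-linked subsets of $V$ of size $j$.}
\end{equation}

When a ground state $J^*$ is understood, we put $K=V\sm J^*$ (another ground state) and $G(A)=N(A)\cap J^*$ for $A\sub K$. The bipartite graph between $K$ and $J^*$ is $d$-regular, where $d=n-1$ if $J^*$ is canonical and $d=n$ otherwise. In particular $|G(A)|\ge|A|$.

The first observation below is immediate from the definitions.

\begin{obs}\label{Orestrict}
Suppose $I\in\cI(X)$, $X'\sub X$, and there are no edges between $X'$ and $I\sm X'$. Then $I\cap X'\in\cI(X')$ and $c_X(I)\ge c_{X'}(I\cap X')$.
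\end{obs}

\begin{obs}\label{Ocore}
If $W\sub V$ and $J$ is a core of $I\in\cI(W)$, then $|G(I\sm J^*)|\le|J\Delta J^*|$.
\end{obs}

\begin{proof}
Let $x\in J^*$ be adjacent to $a\in I\sm J^*$. Either $x\in J^*\sm J$, or else $a\in J\sm J^*$ and $x$ is the unique neighbor of $a$ in $J$.
\end{proof}

\subsection{Branching}\label{Sbranch}

The next lemma is a weighted relative of the Hujter--Tuza bound \cite{HT} and its stability version \cite{KPs}. The proof is branching of a familiar kind (cf.\ \cite{Wood}).

\begin{lem}\label{Lbranch}
For each $\gl\ge(2+\sqrt3)/4$ there is a $\kappa\ge0$, positive if the inequality is strict, such that every triangle-free graph $X$ satisfies
\[
\sum_{I\in\cI(X)}\gl^{|I|}2^{\kappa(|X|-c_X(I))}\le w^{|X|}.
\]
\end{lem}

\begin{proof}
We choose $\kappa$ so that $u=w2^{-\kappa}$ satisfies
\begin{equation}\label{three}
u^{-1}+\gl u^{-4}\le1,\qquad\gl u^{-2}+\gl u^{-3}\le1,\qquad2\gl u^{-3}+\gl u^{-4}\le1.
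\end{equation}
To see that this is possible, note that $\gl\le w^2/2$. So at $u=w$ the first and third sums are at most $1/w+1/(2w^2)$, and the second is at most $1/2+1/(2w)$. These are at most 1 for $w\ge(1+\sqrt3)/2$, strictly so for larger $w$.

We show by induction that $\sum_I\gl^{|I|}2^{-\kappa c_X(I)}\le u^{|X|}$. If $X$ is thin then $c_X(I)=|X|$ and $Z(X,\gl)\le w^{|X|}$, as required. Otherwise one of the following applies.
\begin{enumerate}
\item[(i)] Some $x$ has degree at least 3. Delete $x$ if $x\notin I$, and $N[x]$ if $x\in I$.
\item[(ii)] Some component is a path $xyz\cdots$. One of $x,y$ is in $I$; delete its closed neighborhood.
\item[(iii)] Some component is a cycle. Take $x$ on it, with neighbors $y,z$. Delete $N[x]$ if $x\in I$, and $N[y]$ if $y\in I$. Otherwise $z\in I$, and we delete the four vertices of $N[z]\cup\{y\}$.
\end{enumerate}
Observation~\ref{Orestrict} applies to each remaining graph. Induction and the corresponding inequality of \eqref{three} finish the proof.
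\end{proof}

We can now locate $\gl_*$. The ground states of $Q_2$ are flat, so $\Phi\ge\frac12\log w$. Flat subsets of $Q_m$ have at most $2^{m-1}$ vertices, so by Lemma~\ref{Lbranch} equality holds for $\gl\ge(2+\sqrt3)/4$. The function $\Phi(\gl)-\frac14\log(2\gl)$ is finite, nonnegative and convex in $\log\gl$.

It is positive at $\gl=3/5$. Indeed, $Q_4$ is a flat subset of $Q_5$. It has 24 MIS's of size 4 (two even vertices at distance 2 and their two odd non-neighbors) and 16 of size 5 (a vertex and the four vertices at distance 3 from it). At $\gl=3/5$ we have $24\gl^4+16\gl^5>4.35>(2\gl)^8$. It follows that
\begin{equation}\label{star}
\{\gl:\Phi(\gl)=\tfrac14\log(2\gl)\}=[\gl_*,2],\qquad3/5<\gl_*\le(2+\sqrt3)/4.
\end{equation}

\subsection{Isoperimetry}

Let $\beta=\log(3/2)<0.6$.

\begin{thm}[{\cite[Corollary 3.2 and Theorem 1.9]{KPi}}]\label{Tiso}
Let $A\cup B\cup U$ be a partition of $V(Q_m)$, let $e(A,B)$ be the number of edges between $A$ and $B$, and put $\alpha=2^{-m}|A\cup U|$.
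\begin{enumerate}
\item[(a)] $e(A,B)+m^\beta|U|\ge2(1-\alpha)|A\cup U|$.
\item[(b)] If $|A|=(1\pm\eps)2^{m-1}$, $|U|\le\eps m^{-\beta}2^m$ and $e(A,B)<(1+\eps)2^{m-1}$, then $|A\Delta C|=O(\eps2^m)$ for some subcube $C$ of dimension $m-1$.
\end{enumerate}
\end{thm}

The function $\rho$ is continuous and nonincreasing, and $\rho(t)\sim t^{-1}\log(1/t)$ as $t\to0$. Hence $\rho(t')\sim\rho(t)$ whenever $t'\sim t$, and $\rho(\ell/n)\sim\ell$.

\begin{prop}\label{PHarper}
Let $X$ lie in one parity class of $Q_m$.
\begin{enumerate}
\item[(a)] If $|X|\le2^{m-2}$, then $|N(X)|-|X|=\gO(|X|/\sqrt m)$.
\item[(b)] If $|X|\le\binom{m-1}r$, then $|N(X)|\ge(m/(r+1)-1)|X|$.
\item[(c)] If $|X|\le2^h$ and $h/\log m\to\infty$, then $|N(X)|\ge(1-o(1))\rho(h/m)|X|$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is standard; see \cite[Claim 2.5]{GS}. For (b), deleting the last coordinate turns $N(X)$ into the closed neighborhood of a set of size $|X|$ in $Q_{m-1}$. By Harper's theorem \cite{Harper} this is smallest for an initial segment of the simplicial order. Such a segment lies in levels $j\le r$, and the upper shadow of its part in level $j$ is larger than that part by a factor at least $(m-1-j)/(j+1)$.

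Part (c) is trivial if $h/m\ge1-o(1)$. Otherwise use (b) with the least $r$ for which $\binom{m-1}r\ge2^h$, noting that $r\to\infty$ and $H(r/m)\sim h/m$.
\end{proof}

\subsection{Cluster expansion}

Let $\cP$ be a finite set of \emph{polymers}, with complex weights $\go(\gamma)$ and a reflexive, symmetric \emph{incompatibility} relation $\not\sim$. Let $\Xi$ be the sum, over sets of pairwise compatible polymers, of the products of their weights. A \emph{cluster} is a sequence $\Gamma=(\gamma_1,\dots,\gamma_t)$ whose incompatibility graph on $[t]$ is connected. Its weight is
\[\go(\Gamma)=\frac1{t!}\sum_E(-1)^{|E|}\prod_i\go(\gamma_i),\]
where $E$ runs over the edge sets of connected spanning subgraphs of that graph. Write $\Gamma\not\sim\gamma$ if some $\gamma_i\not\sim\gamma$.

\begin{thm}[Koteck\'y--Preiss \cite{KoP}; see also \cite{JP}]\label{Tcluster}
Suppose $a,b:\cP\to[0,\infty)$ satisfy $\sum_{\gamma'\not\sim\gamma}|\go(\gamma')|e^{a(\gamma')+b(\gamma')}\le a(\gamma)$ for all $\gamma$. Then $\Xi=\exp[\sum_\Gamma\go(\Gamma)]$, and for each $\gamma$,
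\[\sum_{\Gamma\not\sim\gamma}|\go(\Gamma)|\exp\Big[\sum_ib(\gamma_i)\Big]\le a(\gamma).\]
\end{thm}

\section{Algorithm}\label{Salg}

We use the maximum degree algorithm of \cite{KW,Sap07}. Fix an order on $V$, a ground state $J^*$, a set $S\sub K$ and a number $s\ge\max\{n,|S|\}$. Put $W=S\cup J^*$ and $D=n^{0.1}$.

\mn\textbf{[Algorithm]}
Given $I\in\cI(W)$, start with $X=W$ and $P=\emptyset$. While $X$ has maximum degree greater than $D$:
\begin{enumerate}
\item let $x$ be the first vertex of maximum degree in $X$;
\item if $x\in I$, add $x$ to $P$ and delete $N[x]$ from $X$; if not, delete only $x$.
\end{enumerate}

Let $(P,X)$ be the output and $\delta=N/2-|X|$. Running the algorithm with $P$ in place of $I$ gives the same result, so $P$ determines $X$ and $\delta$. By Observation~\ref{Orestrict},
\begin{equation}\label{output}
I\sm P=I\cap X\in\cI(X),\qquad c_W(I)\ge c_X(I\cap X).
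\end{equation}

The geometric decay in the next proof is taken from \cite[Section 4]{KP}. Here it is measured against $s$ rather than $N$.

\begin{prop}\label{Pprint}
Every output has $\delta\ge-Ds/d$. For fixed $C\ge1$ and $\eta>0$, the sum over all possible outputs satisfies
\[\sum_PC^{|P|}2^{-\eta\delta}\le2^{O(sn^{-0.8})}.\]
\end{prop}

\begin{proof}
At any stage let $t=|X|-N/2=|X\cap S|-|J^*\sm X|$. There are at least $d|X\cap S|-d|J^*\sm X|=dt$ edges between $X\cap S$ and $X\cap J^*$. So the maximum degree of $X$ is at least $dt/s$, which gives the first assertion.

Initially $t\le s$, and $t$ decreases at each step. While $t>0$, each addition to $P$ replaces $t$ by at most $(1-d/s)t$. Hence at most $1+(s/d)\ln n$ additions are made while $t\ge s/n$. Each later one reduces $t$ by more than $D$, and the final value of $t$ is $-\delta\le Ds/d$. Therefore
\[|P|\le\delta/D+O(s\log n/n).\]
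Since $\log(Cn^2)/D<\eta$, this gives $(Cn^2)^{|P|}2^{-\eta\delta}\le2^{O(sn^{-0.8})}$. Finally, vertices outside $N[S]$ have degree at most 1 in $W$. So $P\sub N[S]$, and $\sum_Pn^{-2|P|}\le(1+n^{-2})^{(n+1)s}\le e^{2s/n}$.
\end{proof}

\begin{prop}\label{Pflat}
For fixed $\gl>0$, every output has $\log Z(X,\gl)\le\Phi(\gl)N+O(sn^{-0.8})$.
\end{prop}

\begin{proof}
At most $sD$ edges of $X$ meet $S$. So some direction not used by $J^*$ contains at most $sD/(n-1)$ edges of $X$. Let $B$ consist of one end of each of these, so that $X\sm B$ is flat. Put $B'=N[B]\cap X$; then $|B'|=O(sD^2/n)$.

Extend $I\sm B$ to an MIS $I'$ of $X\sm B$, for each $I\in\cI(X)$. Then $I\Delta I'\sub B'$, so
\[Z(X,\gl)\le(2\max\{\gl,1/\gl\})^{|B'|}Z(X\sm B,\gl).\]
The last factor is at most $2^{\Phi(\gl)N}$.
\end{proof}

\section{Proofs of Theorem~\ref{Tfree} and Lemma~\ref{L1}}\label{S1}

\begin{proof}[Proof of Theorem~\ref{Tfree}]
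Run the algorithm with $W=V$ and $s=N$. By \eqref{output}, $Z_n(\gl)\le\sum_P\gl^{|P|}Z(X,\gl)$. Since $\delta\le N$, Propositions~\ref{Pprint} and~\ref{Pflat} give $\log Z_n(\gl)\le(\Phi(\gl)+\eta+o(1))N$ for every fixed $\eta>0$.

For the lower bound, fix $F\sub V(Q_m)$ with no edges in some direction. Its reflection $F'$ in that direction is then disjoint from $F$. View $Q_n$ as $Q_m\times Q_{n-m}$, with a \emph{layer} $Q_m\times\{y\}$ for each $y\in V(Q_{n-m})$. Put $F_y=F$ for even $y$ and $F_y=F'$ for odd $y$. We will fill most layers with MIS's of the $F_y$, and use the remaining layers, arranged as in a Hamming code, to dominate what is left.

Let $r$ be largest with $2^r-1\le n-m$. Choose nonzero $h_1,\dots,h_{n-m}\in\mathbb F_2^r$ among which every nonzero vector occurs, and set $\chi(y)=\sum y_ih_i$. The values of $\chi$ on the neighbors of $y$ are exactly the vectors other than $\chi(y)$. Fix an injection $\iota:V(Q_m)\to\mathbb F_2^r$, and call $y$ \emph{special} if $\chi(y)$ is in its image. The proportion of special layers is $2^{m-r}=o(1)$.

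In each nonspecial layer $y$ take an arbitrary MIS of $F_y$. In a special layer $y$ with $\chi(y)=\iota(v)$, take $(v,y)$ if $v\notin F_{y'}$ for the neighbors $y'$ of $y$, and otherwise take nothing. The resulting set is independent, since $F\cap F'=\emptyset$ and adjacent special layers use different $v$'s.

It also dominates every $(v,y)$ with $y$ nonspecial. This is clear if $v\in F_y$; otherwise we have taken $(v,y')$ for a neighbor $y'$ of $y$ with $\chi(y')=\iota(v)$. So the set extends to an MIS of $Q_n$ by adding vertices in special layers only. Thus
\[Z_n(\gl)\ge Z(F,\gl)^{(1-o(1))2^{n-m}}\min\{1,\gl\}^{o(N)},\]
and we take the supremum over $F$.
\end{proof}

Together with \eqref{star}, this proves Theorem~\ref{Tmain}(c).

\begin{proof}[Proof of Lemma~\ref{L1}]
Run the algorithm on $W$. We claim that for a suitable $\kappa>0$, every output satisfies
\begin{equation}\label{perX}
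\sum_{I\in\cI(X)}\gl^{|I|}2^{\kappa(|X|-c_X(I))}\le w^{N/2}2^{-2\kappa\delta+O(sn^{-0.8})}.
\end{equation}
Since $\delta\ge-Ds/d$, it is enough to prove this with any two positive constants in place of $\kappa$ and $2\kappa$.

For $\gl=2$ this is Lemma~\ref{Lbranch}. Otherwise write $\gl=\gl_*^{1-\theta}$ with $0<\theta\le1$, and let $\kappa_1>0$ be the constant of Lemma~\ref{Lbranch} for the weight 1. H\"older's inequality, Proposition~\ref{Pflat} and \eqref{star} give
\begin{align*}
\sum_{I\in\cI(X)}\gl^{|I|}2^{\theta\kappa_1(|X|-c_X(I))}
&\le Z(X,\gl_*)^{1-\theta}\,2^{\theta|X|/2}\\
&\le(2\gl)^{N/4}2^{-\theta\delta/2+O(sn^{-0.8})}.
\end{align*}
This proves \eqref{perX}.

By \eqref{output}, $N/2-c_W(I)\le\delta+|X|-c_X(I\cap X)$. So the sum in the lemma is at most $w^{N/2}2^{O(sn^{-0.8})}\sum_P\gl^{|P|}2^{-\kappa\delta}$, and Proposition~\ref{Pprint} applies.
\end{proof}

\section{Proof of Lemma~\ref{L2}}\label{S2}

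Following \cite[Section 5]{KP} we project along a rarely used direction; one direction will be enough. Given $j\in[n]$, regard the edges of $Q_n$ in direction $j$ as \emph{fibers} over the vertices of $Q_{n-1}$, and let $f$ be the number of fibers contained in $J$. Let $A$ (respectively $B$) be the set of vertices of $Q_{n-1}$ whose fiber meets $J$ in exactly one vertex, that vertex being odd (respectively even). Let $U$ be the rest. Exactly $\delta+f$ fibers miss $J$, so
\[|U|=\delta+2f.\]

If $v\in A$ and $v'\in B$ are adjacent, then the corresponding vertices of $J$ have opposite parities, and so are adjacent. Hence the edges between $A$ and $B$ form a matching. With $\alpha=2|A\cup U|/N$, Theorem~\ref{Tiso}(a) gives
\begin{equation}\label{proj}
|A|+n^\beta|U|\ge2(1-\alpha)|A\cup U|.
\end{equation}

\mn\emph{Proof of} (a).
Choose $j$ with $f\le N/n$, so that $|U|=o(n^{-\beta}N)$. By symmetry we may assume $|A|\le|B|$. Then $\alpha\le1/2+o(1)$, while \eqref{proj} gives $\alpha(1-2\alpha)\le o(1)$. So $\alpha$ is within $o(1)$ of 0 or of $1/2$.

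In the first case $J$ differs from the even class in $o(N)$ vertices. In the second, Theorem~\ref{Tiso}(b) says that $A$ differs in $o(N)$ vertices from some $\{v:v_i=\sigma\}$. Then $J$ differs in $o(N)$ vertices from $\{x:x\text{ is odd iff }x_i=\sigma\}$, which is a canonical ground state.\qed

\mn\emph{Proof of} (b).
Let $a=|J\sm J^*|$. As $|J\Delta J^*|=2a+\delta$, it suffices to show $\delta\ge\gO(n^{-\beta}a)$.

Suppose first that $J^*$ is a parity class, say the even one. Then $J$ has at most $a$ edges, and we choose $j$ with $f\le a/n$. We may assume $\delta\le a/10$. Then $|A|=a-f$ and $|A\cup U|\le1.2a$, so $\alpha\le1/8$. Now \eqref{proj} gives $n^\beta(\delta+2f)\ge\frac34(a-f)$, which is what we need.

If $J^*$ is canonical, project along its own direction. The fibers in $K$ and those in $J^*$ lie over the two parity classes of $Q_{n-1}$. For $t=1,2$ let $A_t$ be the set of vertices whose fiber lies in $K$ and contains at least $t$ vertices of $J$. Thus $a=|A_1|+|A_2|\le2|A_1|$. Since $J$ is thin, fibers over $N(A_1)$ contain at most one vertex of $J$, and fibers over $N(A_2)$ contain none. By Proposition~\ref{PHarper}(a),
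\[
\delta\ge(|N(A_1)|-|A_1|)+(|N(A_2)|-|A_2|)\ge\gO(a/\sqrt n).
\]
This completes the proof.\qed

\section{Proof of Lemma~\ref{L3}}\label{S3}

Fix a ground state $J^*$. We first estimate small deviations from $J^*$ directly, in a form that will also serve in Sections~\ref{Sexp} and~\ref{Ssize}, and then separate them from the large ones.

\subsection{Small deviations}

A \emph{pair} is $\gamma=(A,B)$ with $A\sub K$ independent and $B\sub K\sm N[A]$. Its \emph{support} is $A\cup B$, and $|\gamma|=|A\cup B|$. We think of $A$ as occupied and of $B$ as undominated. For complex $\gl\ne0$ define
\[
\go(A,B)=\frac{(-1)^{|B|}}{Z(J^*,\gl)}\sum\{\gl^{|A|+|T|}:T\in\cI(J^*\sm N(A)),\ T\cap N(B)=\emptyset\}.
\]
Say a component $C$ of $J^*$ is \emph{touched} if it meets $N(A\cup B)$. The sum factors over components, so $\go(A,B)$ is $(-1)^{|B|}\gl^{|A|}$ times the product, over touched $C$, of
\begin{equation}\label{factors}
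\begin{cases}
1/Z(C,\gl)&\text{if }C\sub N(A),\\
1/2&\text{if $C$ is an edge with exactly one end in }N(A\cup B),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Here $Z(C,\gl)$ is $2\gl$ for an edge and $\gl$ for a vertex. Vertices touching the same $C$ are at distance at most 3, so $\go$ is multiplicative over the 3-components of the support.

We consider two regimes, the first with a fixed $\eps>0$:
\begin{enumerate}
\item[(I)] $J^*$ is canonical, $\gl\in\mathbb C$ and $3/5\le|\gl|\le2^{(1-\eps)\ell}$;
\item[(II)] $J^*$ is a parity class and $2-1/n\le\gl\le3$.
\end{enumerate}
Put $z=1+|\gl|$ and $L_0=\lceil n^3z\rceil$. A \emph{polymer} is a pair whose support is nonempty, 3-linked and of size at most $L_0+1$. By \eqref{linked}, each vertex lies in the supports of at most $(2en^3)^j$ polymers of size $j$.

\begin{prop}\label{Pweights}
In either regime, a polymer $\gamma$ of size $j$ satisfies:
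\begin{enumerate}
\item[(a)] $|\go(\gamma)|=O((z/N)^j)$ if $j$ is fixed;
\item[(b)] $|\go(\gamma)|\le2^{-nj/40}$ if $j\le n^2$;
\item[(c)] $|\go(\gamma)|\le n^{-11j}$ always.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p$ be the number of components of the graph $K$ that meet the support, so that $p\ge\max\{|A|,j/2\}$. The number $\tau$ of touched components is the size of the neighborhood of a $p$-subset of a parity class of $Q_d$. The factors in \eqref{factors} have modulus at most $5/6$, and at most $1/2$ if $|\gl|\ge2$.

For (a), recall that two vertices of a cube have at most two common neighbors. If $p<j$ then $B$ contains an edge. Some edge of $J^*$ then has both ends in $N(B)$ and neither in $N(A)$, so $\go(\gamma)=0$. If $p=j$, then $dj-O(1)$ components are touched by just one vertex. Each gives a factor $1/2$ in (I) or $1/\gl$ in (II), and $(2-1/n)^{-n}=O(1/N)$.

For (b), Proposition~\ref{PHarper}(b) with $r=3$ gives $\tau\ge nj/9$. So $|\go(\gamma)|\le z^j(5/6)^{nj/9}\le2^{-nj/40}$.

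For (c), we have $p\le2^\ell$, so Proposition~\ref{PHarper}(c) gives $\tau\ge(1-o(1))\ell p$. Now $|\go(\gamma)|$ is at most $2^p(5/6)^\tau$ if $|\gl|\le2$, and at most $|\gl|^p2^{-\tau}$ otherwise. Both bounds are $2^{-\gO(\ell j)}$.
\end{proof}

Summing, with (a) for $j\le100$, (b) for $100<j\le n^2$ and (c) beyond, we obtain
\begin{equation}\label{sums}
\sum_\gamma2^{|\gamma|}|\go(\gamma)|=O(z),\qquad\sum_{|\gamma|\le n^2}y^{|\gamma|}|\go(\gamma)|=O(yz)\quad(1\le y\le2^{n^{2/3}}),
\end{equation}
where $\gamma$ runs over polymers. Call an independent $A'\sub K$ \emph{scattered} if all its 3-components have size at most $n^2$. By multiplicativity, for positive $\gl\le2$ in either regime and $y$ as in \eqref{sums},
\begin{equation}\label{scattered}
\sum_{A'\text{ scattered}}y^{|A'|}\go(A',\emptyset)\le e^{O(y)}.
\end{equation}

\subsection{Large deviations}

For $I\in\cI$ write $I\sm J^*=A'\cup A''$, where $A'$ is the union of the 3-components of size at most $n^2$ and $A''$ is the union of the others. The \emph{type} of $I$ is $(A',g)$, where $g=|G(A'')|$.

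\begin{lem}\label{Lswap}
For each type $(A',g)$ there is a family $\cS$ of at most $2^{O(g\log n/n)}$ subsets of $K$, each of size at most $2g$, such that for all $\gl>0$ and $m\ge0$,
\[
\sum\{\gl^{|I|}:I\text{ of type }(A',g),\ |I|\ge m\}\le\go(A',\emptyset)\sum_{S\in\cS}\sum_{I'}\gl^{|I'|}.
\]
Here $I'$ runs over the members of $\cI(S\cup J^*)$ with $|G(I'\sm J^*)|=g$ and $|I'|\ge m-|A'|$.
\end{lem}

\begin{proof}
Let $R$ be the union of the components of $J^*$ touched by $A'$. Note that $A''$ is disjoint from $N[A'\cup R]$. If $g=0$, take $\cS=\{\emptyset\}$.

Otherwise $g>n^2$, and we use a rough form of the first approximation in \cite{Sap87}. Starting with $Y=\emptyset$, keep adding to $Y$ a vertex of $A''$ with at least $d/2$ neighbors in $J^*\sm G(Y)$, as long as there is one. At the end $|Y|\le2g/d$, and
\[
S:=\{v\in K\sm N[A'\cup R]:v\text{ has more than $d/2$ neighbors in }G(Y)\}
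\]
contains $A''$ and has size at most $2g$. Let $\cS$ be the family of sets $S$ that arise.

Each vertex of $A''$ is within distance 2 of $Y$, so $Y$ meets each 3-component of $A''$ in a 7-linked set. Thus the number $\nu(Y)$ of 7-components of $Y$ is at most $g/n^2$. By \eqref{linked},
\[
\sum_{Y\sub V}n^{-8|Y|}N^{-\nu(Y)}\le\exp\Big[\sum_{j\ge1}(e/n)^j\Big]\le2.
\]
So there are at most $2n^{16g/d}2^{g/n}$ possibilities for $Y$, and hence for $S$.

Now fix $S$, and consider $I$ of type $(A',g)$ with $A''\sub S$. There are no edges between $S\cup(J^*\sm R)$ and $A'\cup R$. By Observation~\ref{Orestrict}, $I\cap R\in\cI(R\sm N(A'))$, and for every $T\in\cI(R)$,
\[I':=(I\sm(A'\cup R))\cup T\in\cI(S\cup J^*).\]
We have $I'\sm J^*=A''$ and $|I|+|T|=|I'|+|A'|+|I\cap R|$. In particular $|I'|\ge|I|-|A'|$, since $|T|\ge|I\cap R|$. The map $(I,T)\mapsto(I',I\cap R)$ is injective, and
\[\go(A',\emptyset)=\gl^{|A'|}Z(R\sm N(A'),\gl)/Z(R,\gl).\]
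The lemma follows.
\end{proof}

Say $I$ is \emph{close} to $J^*$ if $|G(I\sm J^*)|\le N/100$. We record two bounds for fixed $\gl\in(\gl_*,1]\cup\{2\}$. The first is
\begin{equation}\label{far}
\sum\{\gl^{|I|}:I\text{ is close to no ground state}\}\le w^{N/2}2^{-\gO(Nn^{-0.7})}.
\end{equation}
Indeed, such $I$ have $N/2-c_V(I)>Nn^{-0.7}$, by Lemma~\ref{L2}(a) and Observation~\ref{Ocore}, and we apply Lemma~\ref{L1} with $W=V$ and $s=N$.

The second is that for $g\le N/100$,
\begin{equation}\label{type}
\sum\{\gl^{|I|}:I\text{ of type }(A',g)\}\le\go(A',\emptyset)\,w^{N/2}2^{-2gn^{-0.7}}.
\end{equation}
For $g=0$ this is immediate from Lemma~\ref{Lswap}. For $g>0$, take $S$ and $I'$ as in that lemma. Any core $J\sub S\cup J^*$ of $I'$ has $|J\sm J^*|\le2g\le N/20$. Lemma~\ref{L2}(b) and Observation~\ref{Ocore} therefore give $N/2-|J|\ge gn^{-0.6}$. By Lemma~\ref{L1} with $s=2g$,
\[\sum_{I'}\gl^{|I'|}\le w^{N/2}2^{-\kappa gn^{-0.6}+O(gn^{-0.8})}.\]
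Summing over $S\in\cS$ gives \eqref{type}.

\begin{proof}[Proof of Lemma~\ref{L3}]
We may assume $\gl_1\le1$. On $[\gl_1,\infty)$, the ratio $\gl^{|I|}/w^{N/2}$ is largest at $\gl_1$ if $|I|<N/4$, and at 2 otherwise. So it is enough to bound the sum over $|I|<N/4$ at $\gl=\gl_1$, and the remaining sum at $\gl=2$, each by half the stated amount.

By \eqref{far} we need only consider sets $I$ close to some $J^*$. If $J^*$ is a parity class, then $I\supseteq J^*\sm G(I\sm J^*)$, so $|I|>N/4$ and we are working at $\gl=2$. Thus we are always in regime (I) or (II), and \eqref{scattered} is available. The types that occur have $|A'|+g>L$. So by \eqref{type} the contribution of $J^*$ is at most
\[
w^{N/2}2^{-Ln^{-0.7}}\sum_{A'}2^{|A'|}\go(A',\emptyset)\sum_{g\ge0}2^{-gn^{-0.7}}=O(n)\,w^{N/2}2^{-Ln^{-0.7}}.
\]
Since $L\ge n^2$, this is small enough even after summing over the $2n+2$ ground states.
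\end{proof}

\section{Proofs of Theorems~\ref{Tcount} and~\ref{Tmain}}\label{Sexp}

For a ground state $J^*$, let
\[
\Psi(\gl)=Z(J^*,\gl)^{-1}\sum\{\gl^{|I|}:I\in\cI,\ |I\sm J^*|\le L_0\}.
\]
Declare two polymers incompatible if their supports are at distance at most 3. Let $C_j$ be the sum of $\go(\Gamma)$ over clusters of total size $\sum_i|\gamma_i|=j$.

\begin{lem}\label{Lexp}
For fixed $k\ge1$, uniformly in either regime,
\[
\Psi(\gl)=\exp\big[C_1+\dots+C_k+O(z^{k+1}(n^2/N)^k)\big]+O(2^{-L_0/2}).
\]
\end{lem}

\begin{proof}
We first compare $\Psi$ with the polymer partition function $\Xi$. The members of $\cI$ are the sets $A\cup T$, with $A\sub K$ independent and $T\in\cI(J^*\sm N(A))$, for which $U:=K\sm N[A\cup T]$ is empty. For $|A|\le L_0$, Bonferroni's inequalities give
\[
\Big|\mathbf 1_{\{U=\emptyset\}}-\sum_{B\sub U,\ |B|\le L_0-|A|}(-1)^{|B|}\Big|\le\binom{|U|}{L_0+1-|A|}.
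\]
Here $B\sub U$ means exactly that $(A,B)$ is a pair and $T\cap N(B)=\emptyset$. For a given $A$ all the sets $T$ have the same size. So, even for complex $\gl$, summing over $A$ and $T$ yields
\[
\Big|\Psi-\sum_{|\gamma|\le L_0}\go(\gamma)\Big|\le\sum_{|\gamma|=L_0+1}|\go(\gamma)|,
\]
with $\gamma$ running over pairs. On the other hand, $\Xi$ is the sum of $\go(\gamma)$ over the pairs all of whose 3-components are polymers. Hence $|\Psi-\Xi|$ is at most twice the sum of $|\go(\gamma)|$ over such pairs with $|\gamma|>L_0$. By multiplicativity and \eqref{sums}, this is at most $2^{-L_0}e^{O(z)}\le2^{-L_0/2}$.

Now apply Theorem~\ref{Tcluster} with $a(\gamma)=|\gamma|$ and $e^{b(\gamma)}=N^{\min\{|\gamma|,n\}/50}$. Parts (b) and (c) of Proposition~\ref{Pweights} give $|\go(\gamma)|e^{b(\gamma)}\le n^{-10|\gamma|}$. So the sum in the hypothesis is at most $n^3|\gamma|\sum_{j\ge1}(2e^2n^{-7})^j\le|\gamma|$, as required. Summing the conclusion over the polymers $(\{v\},\emptyset)$ shows that clusters of total size at least $50(k+1)$ contribute at most $N^{-k}$ in absolute value.

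Each vertex of $K$ has $O(n^2)$ vertices of $K$ within distance 3. So for fixed $j$ there are $O(Nn^{2j-2})$ clusters of total size $j$, and Proposition~\ref{Pweights}(a) gives $C_j=O(z^j(n^2/N)^{j-1})$. This disposes of the sizes $k<j<50(k+1)$.
\end{proof}

In regime (II), the polymer $(\{v\},\emptyset)$ has weight $\gl^{1-n}$ and $(\emptyset,\{v\})$ has weight 0. So there $C_1=(2/\gl)^{n-1}$.

\begin{lem}\label{Lcoef}
In regime {\rm(I)}, for fixed $j$ and large $n$, $N^{j-1}C_j$ is given by a member of $\mathbb Q[n,\gl,\gl^{-1}]$ of degree at most $2j-2$ in $n$. Moreover,
\[C_1=\gl-1,\qquad NC_2=2(n-1)(n-2)+n(n-3)(\gl-1)^2.\]
\end{lem}

\begin{proof}
We may take $K=\{x:x_1+\dots+x_{n-1}\text{ is even}\}$, a group of order $N/2$ whose translations preserve $J^*$. As in Proposition~\ref{Pweights}(a), we may discard polymers whose support contains an edge.

In a cluster of total size $j$, mark a vertex in the support of $\gamma_1$, dividing the weight by $|\gamma_1|$, and translate this vertex to 0. Vertices of $K$ at distance at most 3 differ in at most two of the first $n-1$ coordinates. So the cluster now uses some $h\le2j-2$ of these coordinates. By \eqref{factors}, each of the other $n-1-h$ directions contributes a factor $2^{-j}$, and the rest of the weight does not depend on $n$. Thus
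\[
C_j=\frac N2\sum_{h\le2j-2}\binom{n-1}h2^{-j(n-1-h)}c_{j,h}(\gl)
\]
with $c_{j,h}\in\mathbb Q[\gl,\gl^{-1}]$. This is the first assertion.

Put $q=2/N$ and $b=\binom{n-1}2$. The two polymers supported on a given vertex have weights $\gl q$ and $-q$, and $|K|=1/q$. So $C_1=\gl-1$.

The vertices $y\in K$ within distance 3 of a given $x\in K$ are $x$ itself, its neighbor in $K$, $b$ vertices at distance 2, and $b$ at distance 3. So clusters of two singletons contribute $-(1+b)(\gl-1)^2q$ to $C_2$.

If $y$ is at distance 2 or 3 from $x$, then $x$ and $y$ touch $2d-2$ edges, two of them jointly. At distance 2 they touch the same ends of these two edges, and the polymers supported on $\{x,y\}$ have total weight $4(\gl-1)^2q^2$. At distance 3 they touch opposite ends. Then only $(\{x,y\},\emptyset)$ has nonzero weight, namely $\gl^22^{-(2d-4)}(2\gl)^{-2}=4q^2$. There are $b/(2q)$ supports of each kind, so
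\[C_2=q\big[2b(\gl-1)^2+2b-(1+b)(\gl-1)^2\big],\]
which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Part (c) was proved in Section~\ref{S1}. Let $\gl_1\le\gl\le3$, and write $\Psi_{\rm can}$ and $\Psi_{\rm par}$ for $\Psi$ at a canonical ground state and at a parity class. Lemma~\ref{L3} and Proposition~\ref{Poverlap}, with $L=L_0$, give
\begin{equation}\label{total}
Z_n(\gl)=2n(2\gl)^{N/4}\Psi_{\rm can}+2\gl^{N/2}\Psi_{\rm par}+O(2^{-n^2}w^{N/2}).
\end{equation}
Here the multiply counted sets contribute at most $2^{o(N)}\max\{1,\gl\}^{N/4}$, which is $2^{-\gO(N)}w^{N/2}$ since $\gl>3/5$.

Suppose $\gl\le2-1/n$. The sum defining $\Psi_{\rm par}$ involves $2^{O(n^4)}$ sets, each of size $N/2-O(n^4)$. So the second term of \eqref{total} is at most $2^{O(n^4)}(\gl/2)^{N/4}w^{N/2}$, and is absorbed by the error term. Lemmas~\ref{Lexp} and~\ref{Lcoef} now give (a) in this range. They also give (b), on using Lemma~\ref{Lexp} with $k+1$ in place of $k$ and expanding the exponential.

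For $2-1/n\le\gl\le3$, the same lemmas give $\Psi_{\rm can}\sim e^{\gl-1}$ and $\Psi_{\rm par}\sim\exp[(2/\gl)^{n-1}]=O(1)$. If $\gl\le2$, the second term of \eqref{total} is $O(1/n)$ times the first. If $\gl\ge2$, we may replace $e^{\gl-1}$ by $e$, because the first term is negligible once $\gl\ge2+1/n$.

Finally, $Z_n(\gl)\gl^{-N/2}$ is nonincreasing in $\gl$, is at least 2, and tends to 2 at $\gl=3$. This gives (a) for $\gl\ge3$.
\end{proof}

Theorem~\ref{Tcount} is part (b) with $\gl=1$.

\section{Proof of Theorem~\ref{Tsize}}\label{Ssize}

\subsection{The Poisson range}

Let $r=\max\{k,1\}$. On the circle $|\gl|=r$ the cutoff $L_0=n^3(1+r)$ is constant, so $\Psi_{\rm can}$ agrees there with a Laurent polynomial. Let $\psi_k$ be its coefficient of $\gl^k$. By Lemma~\ref{L3} (at $\gl=1$) and Proposition~\ref{Poverlap}, the number of MIS's of size $N/4+k$ is
\[2n2^{N/4}\big(\psi_k+O(2^{-L_0/n})\big).\]
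Lemmas~\ref{Lexp} and~\ref{Lcoef} give $\Psi_{\rm can}(\gl)=e^{\gl-1}+O(e^rr^2n^2/N)$ on the circle. By Cauchy's estimate and Stirling's formula,
\[
\psi_k=\frac1{e\,k!}+O\Big(\frac{e^rr^2n^2}{r^kN}\Big)=\frac{1+O(r^3n^2/N)}{e\,k!}.
\]
Since $2^{-L_0/n}\le1/(Nk!)$, this proves (a).

\subsection{The upper tail}

We need a version of Proposition~\ref{PHarper}(c) in which each vertex may disregard a few of its neighbors.

\begin{lem}\label{Lrobust}
Let $X$ lie in one parity class of $Q_m$, with $|X|\le2^h$ and $h\ge\sqrt m$. If each vertex of $X$ has only $O(m^{0.1})$ neighbors outside $M$, then $|M|\ge(1-o(1))\rho(h/m)|X|$.
\end{lem}

\begin{proof}
We may assume $X\ne\emptyset$. With $\xi$ uniform on $X$, put
\[b_i(x)=-\log\Pr(\xi_i=x_i\mid\xi_j=x_j\ \forall j<i)\qquad(x\in X).\]
Then $\sum_ib_i(x)=\log|X|\le h$. Also $\Pr(b_i(\xi)>2\log m)\le m^{-2}$, so all but a $1/m$ fraction of the $x\in X$ have $\max_ib_i(x)\le2\log m$.

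Let $T\sub[m]$ contain each element independently with probability $\eta=m^{-0.2}$. For $x$ as above, $\sum_{i\in T}b_i(x)$ has mean at most $\eta h$ and variance at most $2\eta h\log m=o((\eta h)^2)$. With probability $1-o(1)$, all neighbors of $x$ in directions from $T$ lie in $M$. So we can fix $T$ with $|T|\sim\eta m$, and $X'\sub X$ with $|X'|\sim|X|$, such that each $x\in X'$ has all these neighbors in $M$ and satisfies $\sum_{i\in T}b_i(x)\le(1+o(1))\eta h$.

Let $C$ be a subcube whose set of free coordinates is $T$. Summing out these coordinates from last to first shows that $\sum_{x\in X\cap C}\prod_{i\in T}2^{-b_i(x)}\le1$. Hence $|X'\cap C|\le2^{(1+o(1))\eta h}$. Proposition~\ref{PHarper}(c), applied in $C$, gives $|M\cap C|\ge(1-o(1))\rho(h/m)|X'\cap C|$. Now sum over $C$.
\end{proof}

Let $\pi_k$ be the proportion in Theorem~\ref{Tsize}(b), and abbreviate $\rho(n^{-1}\log k)$ to $\rho$. We pass to subsequences freely.

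Suppose first that $\log k\le(1-\eps)\ell$ for a fixed $\eps>0$, so that the minimum in (b) is $\log k$. Put $L=2^{(1-\eps/2)\ell}$. Part (a) counts the MIS's of each size from $N/4+k$ to $N/4+L$. Larger MIS's have more than $L$ vertices outside every canonical ground state, and so are negligible by Lemma~\ref{L3} and Proposition~\ref{Poverlap}. Thus $\pi_k\sim1/(e\,k!)$, which gives (b).

We may therefore assume $\log k\ge(1-o(1))\ell$. Then $\rho\le(1+o(1))\ell\le(1+o(1))\log k$, and we must show that $\pi_k=2^{-(1+o(1))k\rho}$.

\mn\emph{Lower bound.}
We first find $X$ in a parity class of $Q_{n-1}$ with $|X|\ge k$ and $|N(X)|\le(1+o(1))k\rho$. Let $v_r=\sum_{j\le r}\binom{n-2}j$. The vertices of the class with at most $r$ ones in their first $n-2$ coordinates form a ball of size $v_r$, whose neighborhood has size $v_{r+1}$. Standard binomial estimates give $v_{r+1}\le nv_r$, and $v_{r+1}/v_r\sim\rho(n^{-1}\log v_r)$ as $r\to\infty$.

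If $k\ge N/n$, then $\rho\sim1$, and the smallest ball of size at least $k$ will do. Otherwise choose $r$ with $k/n^2\le v_r\le k/n$. As long as a union of translates of this ball within the class has fewer than $k$ vertices, averaging gives a further translate with at least $(1-4/n)v_r$ new vertices. So we may take $X$ to be a union of at most $(1+o(1))k/v_r$ translates.

Let $J^*$ be canonical in direction $n$, and regard $X$ as a subset of $K\cap\{x:x_n=1\}$. There are $2^{N/4-|G(X)|}$ sets $T\in\cI(J^*)$ that avoid $G(X)$. The sets $X\cup T$ extend to distinct MIS's of size at least $N/4+k$. With Theorem~\ref{Tcount}, this gives $\pi_k\ge2^{-(1+o(1))k\rho}$.

\mn\emph{Upper bound.}
Since $Z_n(2)=O(n2^{N/2})$, we always have $\pi_k=O(2^{-k})$. This suffices if $\rho\to1$. Otherwise fix a small $\eps>0$ with $\rho':=(1-\eps)\rho\ge1$, and note that $k\le N^{1-\gO(1)}$.

We work at $\gl=1$. By \eqref{far}, sets close to no ground state are negligible. So are sets close to a parity class $J^*$: each is determined by $I\sm J^*$, which has size at most $N/100$, so there are at most $2^{N/10}$ of them. It remains to consider sets close to a canonical $J^*$, say in direction $n$. Put $s=2k\rho n^{0.7}$. By \eqref{type} and \eqref{scattered}, types with $g>s/2$ account for $O(n)2^{N/4-2k\rho}$ of these sets.

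Fix a type $(A',g)$ with $g\le s/2$ and a set $S\in\cS$ from Lemma~\ref{Lswap}, and put $k'=k-|A'|$. Run the algorithm on some $I'\in\cI(S\cup J^*)$ with $|I'|\ge N/4+k'$. Let $(P,X)$ be the output, and set
\[E=(X\cup P)\sm J^*,\qquad M=J^*\sm X.\]
Then $k'\le|E|\le s$, and each vertex of $E$ has at most $D$ neighbors in $J^*\sm M$. As $\log s\sim\log k$, Lemma~\ref{Lrobust}, applied in each of the subcubes $x_n=0$ and $x_n=1$, gives $|M|\ge\rho'|E|$. Therefore
\[\delta=|M|-|X\sm J^*|\ge(\rho'-1)|E|\ge(\rho'-1)k'.\]

Lemma~\ref{Lbranch} gives $Z(X,2)\le2^{|X|}$. So the number of such $I'$ with this output is at most
\[
2^{|X|-(N/4+k'-|P|)}=2^{N/4-k'-\delta+|P|}\le2^{N/4}y^{-k'}2^{|P|-\eps\delta},
\]
where $\log y=1+(1-\eps)(\rho'-1)$. Note that $(1-\eps)^2\rho\le\log y\le(1-\eps)\rho$. In particular $y=o(k)$ and $y\le2^{n^{2/3}}$.

Summing over $P$ (by Proposition~\ref{Pprint}), over $S$ and over $g$ costs a factor $2^{O(sn^{-0.8})}=2^{o(k\rho)}$. By Lemma~\ref{Lswap} and \eqref{scattered}, the number of remaining MIS's of size at least $N/4+k$ is thus at most
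\[
2^{N/4+o(k\rho)}y^{-k}\sum_{A'}y^{|A'|}\go(A',\emptyset)\le2^{N/4-(1-\eps)^2k\rho+o(k\rho)}.
\]
Summing over the canonical ground states and letting $\eps\to0$ completes the proof.\qed

\end{document}
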